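\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\id}{\mathsf{id}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Can}{\mathbf{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Universal Choice Structures on Measurable Spaces:\\ A Dichotomy for the Length of Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Galeazzi and Marti build a universal choice structure from finite-order hierarchies, using algebras of events, finite menus and finite-valued acts. We extend their theorem to $\sigma$-algebras, infinite menus, general acts and arbitrary decision theories, and we determine how long the hierarchies must be. With $\sigma$-algebras, standard Borel outcomes and at most countable menus, every non-degenerate theory needs either just the finite orders or all countable orders. A test on the Cantor space decides which. With finitely many outcomes, even countably additive expected utility needs all countable orders.
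\end{abstract}

\section{Introduction}

This paper asks how many orders of interactive attitudes it takes to describe a player whose attitudes are given by a choice function. Galeazzi and Marti \cite{GM} prove that the coherent sequences of finite-order choice functions form a universal choice structure. In their theorem menus are finite, acts take finitely many values, and events are closed only under finite Boolean operations. The last restriction matters in game theory. Common belief is a countable intersection of finite-order events, so in general their players cannot bet on it.

We first remove these restrictions. A universal structure exists for any bound on the size of menus and for any \emph{decision theory}, that is, any class of choice functions closed under taking marginals (Theorem~\ref{t:univ}). When all choice functions are allowed, it consists of all coherent hierarchies of a suitable ordinal length (Theorem~\ref{t:coh}). For $\sigma$-algebras and countable menus this length is the first uncountable ordinal $\omega_1$, and no smaller one will do. Some bound on the menus is necessary (Proposition~\ref{p:unbounded}).

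Our main result is a dichotomy for $\sigma$-algebras (Theorem~\ref{t:gap}). Under a mild non-degeneracy condition, either the finite orders determine every type or no countable ordinal suffices, and we give a necessary and sufficient condition for each case. We also characterize, for standard Borel primitives, when the finite-order construction of \cite{GM} works unchanged (Theorem~\ref{t:finite}). These results settle the cases of expected utility, maxmin expected utility and minimax regret, both for finitely many outcomes and for an interval of utilities (Corollary~\ref{c:criteria} and Theorem~\ref{t:bayes}).

The rest of this section discusses earlier work and gives an example. Section~\ref{s:prelim} fixes the setting, Section~\ref{s:struct} builds the universal structure, Section~\ref{s:depth} studies the length of hierarchies, and Section~\ref{s:disc} discusses the hypotheses. The proofs are in the appendix.

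\subsection{Related literature}

For probabilistic beliefs, universal structures are built from finite-order hierarchies in \cite{MZ,BD}. On general measurable spaces coherent hierarchies need not be types \cite{HS99}, and \cite{HS98} instead collects the hierarchies that occur in some structure. For preferences, universal structures are obtained in \cite{EW} under topological regularity conditions, in \cite{DT} with algebras of events, and in \cite{GHL} for preferences that can be suitably encoded by continuous monotone functionals. Theorem~\ref{t:univ} needs no continuity, monotonicity or representation.

Transfinite hierarchies are familiar from other models of belief. Knowledge spaces can have arbitrarily high rank \cite{HSrank}. Meier \cite{Meier} adapts this to finitely additive beliefs and recovers a universal space by using $\kappa$-algebras. Fukuda \cite{F24,F25} constructs universal spaces for qualitative beliefs and identifies them with spaces of coherent transfinite hierarchies. Section~\ref{s:struct} carries the methods of \cite{HS98,Meier,F24,F25} over to choice functions, in the coalgebraic format of \cite{GM}.

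The new ideas are in Section~\ref{s:depth}. The lower bounds in \cite{HSrank,Meier} come from examples tailored to one model of belief. Ours holds for every non-degenerate theory in which the finite orders fail at all. Theorem~\ref{t:bayes} is in the spirit of the result of \cite{ST} that bisimilarity is not Borel, and uses the standard device of a reduction from well-foundedness.

\subsection{A motivational example}\label{s:example}

As in \cite{GM}, call the players Ida and Joe. Each has actions $0$ and $1$, and there are two prizes. A sequence $y\in\{0,1\}^{\nat}$ describes a type of Joe: he is sure that Ida plays $y_0$, that she is sure that he plays $y_1$, and so on. The zero sequence expresses common certainty of action $0$.

Consider two Bayesian types of Ida, both sure that Joe plays $0$. The first gives the zero sequence probability $1/2$ and the second gives it $2/3$. Both spread the remaining mass by fair coin tosses. Take two disjoint events that depend on finitely many coordinates. If one contains the zero sequence, both types strictly prefer to bet on it. Otherwise both rank the events by their coin-toss probabilities. Overlapping events are compared by discarding the overlap. So the two types make the same choices at every finite order.

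Yet the first type is indifferent between betting for and against the zero sequence, and the second is not. Finite orders therefore do not suffice. We will see that a single failure of this kind propagates through all countable ordinals.

\section{Preliminaries}\label{s:prelim}

\subsection{Spaces, acts and menus}

Fix infinite cardinals $\kappa,\nu\le\lambda$, with $\kappa$ and $\lambda$ regular. A \emph{space} is a set with a $\kappa$-algebra of \emph{events}, that is, an algebra closed under unions of fewer than $\kappa$ sets. Products and subspaces carry the least $\kappa$-algebra that makes the projections and inclusions measurable. For a map $\varphi$ into a space, $\sigma(\varphi)$ is the $\kappa$-algebra of preimages of events. An \emph{embedding} is an injective map $\varphi$ whose domain has exactly the events $\sigma(\varphi)$. A space is \emph{separated} if its events separate its points.

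Fix a separated space $Z$ of at least two outcomes. An \emph{act} on $X$ is a measurable map $f:X\to Z$ whose range, as a subspace of $Z$, is generated by fewer than $\lambda$ events. For large $\lambda$ this covers all measurable maps. A \emph{menu} is a non-empty set of fewer than $\nu$ acts. Two cases are of special interest.
\begin{itemize}
\item In the \emph{finitary setting}, $\kappa=\nu=\lambda=\omega$ and $Z$ is discrete. This is the setting of \cite{GM}.
\item In the \emph{Borel setting}, $\kappa=\lambda=\omega_1$, $\nu\in\{\omega,\omega_1\}$, and $Z$ is standard Borel. Spaces are then arbitrary measurable spaces, acts are arbitrary measurable maps, and menus are finite or at most countable, according to $\nu$.
\end{itemize}

\subsection{Choice functions and decision theories}

A \emph{choice function} on $X$ assigns to each menu $K$ a set $C(K)\subseteq K$, which may be empty as in \cite{GM}. The space $\Gamma X$ of choice functions has its events generated by the sets
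\[
 [f,K]=\{C\mid f\in C(K)\},\qquad f\in K.
\]
It is separated, and for finite menus these sets generate the same events as those used in \cite{GM}. For measurable $\varphi:X\to Y$, put $K\varphi=\{f\varphi\mid f\in K\}$ and define the \emph{marginal} of $C$ by
\[
 \Gamma\varphi(C)(K)=\{f\in K\mid f\varphi\in C(K\varphi)\}.
\]
The preimage of $[f,K]$ is $[f\varphi,K\varphi]$. Hence $\Gamma\varphi$ is measurable and $\Gamma$ is a functor.

\begin{definition}
A \emph{decision theory} $D$ assigns to each space $X$ a subspace $DX\subseteq\Gamma X$, in such a way that every $\Gamma\varphi$ restricts to a map $D\varphi:DX\to DY$.
\end{definition}

Both $\Gamma$ and the class $\Gamma^+$ of choice functions with non-empty values are theories.

\begin{example}\label{e:pref}
Let $\nu\le\kappa$. Send a reflexive relation $\succeq$ on acts to the choice function
\[
 C(K)=\{f\in K\mid f\succeq g\text{ for all }g\in K\}.
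\]
This commutes with marginals, and $f\succeq g$ holds exactly when $f\in C(\{f,g\})$. It is thus an embedding when the events on relations are generated by the conditions $f\succeq g$. So every class of reflexive preferences that is closed under marginals is a theory.
\end{example}

\begin{example}\label{e:priors}
In the Borel setting, fix a bounded, measurable, non-constant utility $u:Z\to\mathbb R$. Let $\mathcal P$ be a non-empty set of countably additive probabilities on $X$. \emph{Maxmin} chooses the maximizers of the first expression below, and \emph{minimax regret} chooses the minimizers of the second:
\[
 \inf_{P\in\mathcal P}\int uf\,dP,\qquad\qquad \sup_{P\in\mathcal P}\int\Big(\sup_{g\in K}ug-uf\Big)\,dP .
\]
Letting $\mathcal P$ vary gives two theories. For singletons both reduce to \emph{expected utility}. Intermediate theories arise by requiring $\mathcal P$ to be \emph{uniformly countably additive}, meaning that $\sup_{P\in\mathcal P}P(E_n)\to0$ whenever $E_n\downarrow\emptyset$.
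\end{example}

\section{Choice structures}\label{s:struct}

\subsection{Structures and observable events}

Ida and Joe have non-empty spaces of actions $A_i,A_j$ and theories $D_i,D_j$. We work with pairs of spaces and pairs of maps, one for each player, and statements about pairs are meant componentwise. Put
\[
 G(X_i,X_j)=\big(D_i(A_j\times X_j),\,D_j(A_i\times X_i)\big),
\]
and let $G$ act on maps by taking marginals. A \emph{choice structure} is a pair of type spaces $T$ with a measurable $\theta:T\to GT$. A \emph{morphism} to $(T',\theta')$ is a measurable $\varphi:T\to T'$ with $\theta'\varphi=G\varphi\circ\theta$. A structure is \emph{terminal} if every structure has exactly one morphism to it.

Define $\kappa$-algebras $\Ob_\alpha$ on $T$ by recursion on $\alpha\le\lambda$. Ida's component of $\Ob_\alpha$ is generated by the sets $\theta_i^{-1}[f,K]$, where $K$ is a menu on $A_j\times(T_j,\Ob_\beta)$ for some $\beta<\alpha$. Joe's is defined symmetrically. The structure is \emph{non-redundant} if $\Ob_\lambda$ separates types. In the finitary setting, $\Ob_\omega$ is the algebra of observable events of \cite{GM}.

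\subsection{Choice hierarchies and the universal structure}

By recursion on $\alpha\le\lambda$ we define spaces $U_\alpha$ and, for every structure, measurable maps $h_\alpha:T\to U_\alpha$. The \emph{hierarchy of length $\alpha$} of a type $t$ is
\[
 h_\alpha(t)=\big(Gh_\beta(\theta(t))\big)_{\beta<\alpha}\in\prod_{\beta<\alpha}GU_\beta ,
\]
and $U_\alpha$ is the subspace of all sequences that arise in this way from some structure. We write $\zeta_\beta$ for truncation to length $\beta$, and we put $U=U_\lambda$.

\begin{theorem}\label{t:univ}
For all action spaces and all theories there is an isomorphism $\mu:U\to GU$ such that $(U,\mu)$ is terminal and non-redundant. In the finitary and Borel settings, its morphism to the terminal structure for any larger theories is an embedding.
\end{theorem}

By Example~\ref{e:pref}, the last sentence embeds universal preference structures into the universal choice structure. The embedding theorem of \cite{GM} assumes antisymmetric preferences and finitely many actions and outcomes.

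Write $t\sim_\alpha t'$ if $h_\alpha(t)=h_\alpha(t')$. The \emph{depth} of $U$ is the least $\alpha$ for which $\sim_\alpha$ is equality on $U$, for both players. It is at most $\lambda$. A sequence $c\in\prod_{\beta<\alpha}GU_\beta$ is \emph{coherent} if $G\zeta_\beta(c_{\beta'})=c_\beta$ whenever $\beta<\beta'<\alpha$.

\begin{theorem}\label{t:coh}
Let both theories be $\Gamma$, or let both be $\Gamma^+$. For every $\alpha\le\lambda$, the space $U_\alpha$ consists of all coherent sequences of length $\alpha$. If $\lambda=\max(\kappa,\nu)$, the depth is exactly $\lambda$.
\end{theorem}

In the finitary setting these two theorems give Theorems~1 and~2 of \cite{GM}. The bound $\nu$ is arbitrary, but it cannot be omitted.

\begin{proposition}\label{p:unbounded}
If every non-empty set of acts counts as a menu, there is no terminal structure for $\Gamma$.
\end{proposition}

\section{The length of choice hierarchies}\label{s:depth}

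From now on we work in the Borel setting. Let $2=\{0,1\}$, and let $\Can=2^{\nat}$ be the Cantor space with its Borel sets and its projections $\pi_n:\Can\to2^n$. Each theory has a measurable map
\[
 \gamma_D:D\Can\to\varprojlim_n D2^n,\qquad C\mapsto(D\pi_n(C))_n ,
\]
which records the finite-dimensional marginals.

\subsection{The dichotomy}

For $p\in\Gamma2$ and $x_0,x_1\in X$, let $p(x_0,x_1)\in\Gamma X$ be the marginal of $p$ under $b\mapsto x_b$.

\begin{definition}
A theory $D$ \emph{admits doubt} if there is a $p\in D2$, different from $p(0,0)$ and from $p(1,1)$, such that $p(\cdot,\cdot):X\times X\to\Gamma X$ is measurable for all $X$. \emph{Non-degeneracy} means that both theories admit doubt and that each player has two actions separated by an event.
\end{definition}

So we ask for just one choice function that is not concentrated on a single state. Expected utility with equal weights is an example. If $Z$ is finite, measurability is automatic. In that case the choice of $f$ from $K$ depends only on $(f(x_0),f(x_1))$ and on $\{(g(x_0),g(x_1))\mid g\in K\}$, and these take finitely many values, each on a measurable set.

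\begin{theorem}\label{t:gap}
Under non-degeneracy the depth is either $\omega$ or $\omega_1$. It is $\omega$ if and only if
\begin{equation}\tag{$*$}
 \text{for every $k\ge1$, the maps } G^k\pi_n:G^k\Can\to G^k2^n\ (n\in\nat)\text{ jointly separate points.}
\end{equation}
Here $\Can$ and $2^n$ stand for pairs with equal components. Moreover:
\begin{enumerate}
\item[(a)] if $\gamma_{D_i}$ or $\gamma_{D_j}$ is not injective, the depth is $\omega_1$;
\item[(b)] if both are embeddings, the depth is $\omega$.
\end{enumerate}
\end{theorem}

Injective measurable maps between standard Borel spaces are embeddings. So (a) and (b) are exhaustive whenever the spaces $D\Can$ and $D2^n$ are standard Borel.

\subsection{When the finite-order construction succeeds}

The construction of \cite{GM} takes $L_n=G^n1$, where $1$ is the pair of one-point spaces. It links these spaces by the images under $G^n$ of the map $G1\to1$, and forms the space $L=\varprojlim L_n$ of coherent sequences. The finite-order description of types is the map $\ell:U\to L$ with components $\ell_0:U\to1$ and $\ell_{n+1}=G\ell_n\circ\mu$. The construction yields the universal structure exactly when $\ell$ is an isomorphism.

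\begin{theorem}\label{t:finite}
Assume non-degeneracy. If $\ell$ is onto, or is an isomorphism, then so are $\gamma_{D_i}$ and $\gamma_{D_j}$. Conversely, if both of these are isomorphisms, and the action spaces and all $D_i2^n$ and $D_j2^n$ are standard Borel, then $\ell$ is an isomorphism.
\end{theorem}

The standard Borel assumptions hold automatically when actions and outcomes are finite.

\subsection{Expected utility, maxmin and regret}

\begin{corollary}\label{c:criteria}
Let the action spaces be standard Borel with at least two points, and let both players have the same theory. If $Z$ is finite, every theory that contains expected utility has depth $\omega_1$. If $Z=[0,1]$ and $u$ is the identity, then:
\begin{enumerate}
\item[(a)] for expected utility, the depth is $\omega$ and $\ell$ is an isomorphism;
\item[(b)] for maxmin or minimax regret with uniformly countably additive sets of priors, the depth is $\omega$ but $\ell$ is not onto;
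\item[(c)] for maxmin or minimax regret with arbitrary sets of priors, the depth is $\omega_1$.
\end{enumerate}
\end{corollary}

Part (a) is the classical result of \cite{MZ,BD} and is included for comparison.

With finitely many outcomes, all countable orders are already needed within one ordinary type space. A \emph{Harsanyi space} consists of standard Borel spaces $T_i,T_j$ with probability kernels from $T_i$ to $A_j\times T_j$ and from $T_j$ to $A_i\times T_i$. Expected utility maximization turns it into a choice structure.

\begin{theorem}\label{t:bayes}
Let $Z$ be finite and let each player have two actions separated by an event. There is a Harsanyi space on which $\sim_\alpha$ differs from $\sim_{\omega_1}$ for every countable $\alpha$, and on which $\sim_{\omega_1}$ is not a Borel relation.
\end{theorem}

Belief-preserving maps are morphisms of the induced choice structures. For finite action sets, both conclusions therefore hold in the universal belief space of \cite{MZ,BD}.

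\section{Discussion}\label{s:disc}

\subsection{The role of doubt}

One might expect that no theory at all has a depth strictly between $\omega$ and $\omega_1$. This is false, so the assumption of doubt cannot be dropped from Theorem~\ref{t:gap}.

\begin{proposition}\label{p:between}
For $Z=[0,1]$ and two actions per player, there is a theory of depth $\omega+\omega$.
\end{proposition}

\subsection{Larger menus}

Section~\ref{s:depth} uses the fact that a menu involves only countably many events. For $\lambda>\omega_1$ we obtain existence for all theories and the depth of $\Gamma$ and $\Gamma^+$, but we do not classify the depths of other theories.

\appendix

\section{Overview of the appendix}

We use two general facts about coalgebras. The structure map of a terminal structure is an isomorphism \cite{Lam}. If the canonical map $\tau:GL\to\varprojlim GL_n=L$ is an isomorphism, then $(L,\tau^{-1})$ is terminal, and the morphisms into it are the finite-order descriptions \cite{Ad}. Standard facts on Borel and analytic sets are taken from \cite{Kec}.

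The central argument is in Appendix~\ref{a:gap}. Doubt lets one type store two others, and hence an infinite list. If the entries of the list become distinguishable at later and later orders, we obtain a copy of $\Can$ in $U$ of which each of these orders sees only finitely many coordinates. A failure of $(*)$ on this copy gives two types that can be told apart only after all of these orders.

We omit player indices when no confusion arises. The letter $A$ then denotes the opponent's action space.

\section{Proofs for Section~\ref{s:struct}}

\subsection{Preliminary observations}

\begin{lemma}\label{l:small}
Let the events of $X$ be generated by an increasing chain $(\mathcal F_\alpha)_{\alpha<\lambda}$ of $\kappa$-algebras. Every menu on $A\times X$ is a menu on $A\times(X,\mathcal F_\alpha)$ for some $\alpha<\lambda$.
\end{lemma}
\begin{proof}
Since $\lambda\ge\kappa$ is regular, the union of the algebras of the spaces $A\times(X,\mathcal F_\alpha)$ is a $\kappa$-algebra. So it is the algebra of $A\times X$. Measurability of all the acts in a menu amounts to measurability of fewer than $\lambda$ sets. By regularity these all appear at one stage.
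\end{proof}

\begin{lemma}\label{l:factor}
Let $\varphi:X\to Y$ be measurable and let $f$ be a $\sigma(\varphi)$-measurable act. If $\varphi$ is onto, then $f=g\varphi$ for a unique act $g$. In the finitary and Borel settings such a $g$ exists for every $\varphi$.
\end{lemma}
\begin{proof}
As $Z$ is separated, $f$ is constant on the fibres of $\varphi$. If $\varphi$ is onto, this defines $g$, with the same range as $f$. It is measurable because $f^{-1}[B]=\varphi^{-1}[E]$ implies $g^{-1}[B]=E$. In the finitary setting, choose events of $Y$ whose preimages are the finitely many fibres of $f$, make them disjoint, and let $g$ be constant on the remainder. In the Borel setting the claim is the Doob--Dynkin lemma \cite[Lemma~1.13]{Kal}.
\end{proof}

\subsection{Theorem~\ref{t:univ}}

We define $\mu$ by
\[
 \mu(h_\lambda(t))=Gh_\lambda(\theta(t)),
\]
where $t$ is a type in any structure. The truncations $\zeta_\alpha:U\to U_\alpha$ with $\alpha<\lambda$ are onto and generate the events of $U$. By Lemmas~\ref{l:small} and~\ref{l:factor}, every menu on $A\times U$ has the form $K(\id\times\zeta_\alpha)$. The choice function $Gh_\lambda(\theta(t))$ selects $f(\id\times\zeta_\alpha)$ from this menu exactly when the entry of $h_\lambda(t)$ at position $\alpha$ selects $f$ from $K$. Hence $\mu$ is well defined and measurable, and each $h_\lambda:T\to U$ is a morphism.

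By induction on $\alpha$, every morphism $\varphi$ satisfies $h_\alpha\varphi=h_\alpha$. Applied to the morphisms $h_\lambda$, whose ranges cover $U$, this shows that the hierarchy map of $(U,\mu)$ is the identity. Applied to any morphism $\varphi:T\to U$, it then gives $\varphi=h_\lambda$. So $(U,\mu)$ is terminal and $\mu$ is an isomorphism.

In every structure, $\sigma(h_\alpha)\subseteq\Ob_\alpha$ by induction. On $U$ this shows that $\Ob_\lambda$ contains all events. As $U$ is separated, it is non-redundant. In the finitary and Borel settings, Lemma~\ref{l:factor} gives the reverse inclusion in the same induction, so that
\begin{equation}\label{eq:obs}
 \sigma(h_\alpha)=\Ob_\alpha .
\end{equation}
The right side does not change when the theories are enlarged. Thus the morphism $\varphi$ from $U$ to the terminal structure for larger theories has $\sigma(\varphi)=\Ob_\lambda$, and so it is an embedding. \qed

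\subsection{Theorem~\ref{t:coh}}

Define $\Omega_\alpha$ recursively as the space of all coherent sequences in $\prod_{\beta<\alpha}G\Omega_\beta$. Call a menu on $A\times\Omega_\alpha$ \emph{old} if it equals $K(\id\times\zeta_\beta)$ for some $\beta<\alpha$, and \emph{new} otherwise.

We show by induction that all truncations are onto. Suppose that those out of $\Omega_\alpha$ are, and let $c\in\Omega_\alpha$. For an old menu, $K$ is unique once $\beta$ is given, so $c_\beta$ prescribes a choice from it. By coherence this choice does not depend on $\beta$. Any choices from the new menus (non-empty ones for $\Gamma^+$) complete these to a coherent next entry $c_\alpha$. This settles the successor step. At limits, iterate the extension, always choosing the whole of each new menu.

At stage $\lambda$ every menu is old, by Lemmas~\ref{l:small} and~\ref{l:factor}. The extension is then a measurable map $\theta:\Omega_\lambda\to G\Omega_\lambda$ with $G\zeta_\beta(\theta(c))=c_\beta$. Hierarchies of types are always coherent. It follows by induction that $h_\alpha=\zeta_\alpha$ on this structure and that $U_\alpha=\Omega_\alpha$.

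For the depth, it suffices to find for each player and each $\alpha<\lambda$ a new menu $K_\alpha$ with at least two acts, since then $\Omega_{\alpha+1}\to\Omega_\alpha$ is not injective. Fix two outcomes. The \emph{bet} on an event gives the first outcome on the event and the second off it. Let $K_0$ consist of the two constant acts. Given the opponent's menus $K_\beta$ for $\beta<\alpha$, pick $f_\beta\in K_\beta$ and put
\[
 E_\beta=\{c\in\Omega_\alpha\mid f_\beta\in c_\beta(K_\beta)\}.
\]
The sequence that never rejects an act lies in all these events. For each $\beta$, the extension argument gives a sequence outside $E_\beta$ that agrees with it below $\beta$. So neither $E_\beta$ nor $\bigcap_{\beta'<\alpha}E_{\beta'}$ is a preimage under $\zeta_\beta$. If $\nu=\lambda$, obtain $K_\alpha$ by adding to the two constants the bets on all the $E_\beta$. If $\kappa=\lambda$, add the bet on their intersection. \qed

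\subsection{Proposition~\ref{p:unbounded}}

A terminal structure would satisfy $T\simeq GT$. Let $n_i$ and $n_j$ be the numbers of events of $T_i$ and $T_j$. There are at least $n_j$ bets on $A_j\times T_j$. Pick an act $f_K$ from each menu $K$. The events $[f_K,K]$ are distinct and non-empty, so together with $\emptyset$ they give $n_i\ge2^{n_j}>n_j$. By symmetry $n_j>n_i$, a contradiction. \qed

\section{Proof of the dichotomy}\label{a:gap}

All algebras $\Ob_\alpha$ are now taken on $U$. Every event of $U$ lies in some $\Ob_\alpha$ with $\alpha$ countable. By \eqref{eq:obs}, $t\sim_\alpha t'$ holds exactly when $\Ob_\alpha$ does not separate $t$ from $t'$. At a limit ordinal, $\sim_\alpha$ is the intersection of the earlier relations.

\subsection{Unfolding}

For measurable $g:U\to Y$ put $g^{(0)}=g$ and $g^{(k+1)}=Gg^{(k)}\circ\mu$. Then $g^{(k)}=G^kg\circ\mu_k$, where $\mu_k=\id^{(k)}:U\to G^kU$ is an isomorphism.

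\begin{lemma}\label{l:unfold}
Let $\beta<\omega_1$ and $k\in\nat$.
\begin{enumerate}
\item[(a)] If $\sigma(g)\subseteq\Ob_\beta$, then $\sigma(g^{(k)})\subseteq\Ob_{\beta+k}$.
\item[(b)] For each countable $\mathcal E\subseteq\Ob_{\beta+k}$ there is a countable $\mathcal E'\subseteq\Ob_\beta$ such that, for all $g$, $\mathcal E'\subseteq\sigma(g)$ implies $\mathcal E\subseteq\sigma(g^{(k)})$.
\end{enumerate}
In particular, $\sigma(h_\beta^{(k)})=\Ob_{\beta+k}$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $k=1$. Part (a) is the definition of $\Ob_{\beta+1}$. In (b), the members of $\mathcal E$ are generated by countably many sets $\mu^{-1}[f,K]$ with $K$ a menu on $A\times(U,\Ob_\beta)$. These involve countably many acts, and $Z$ is countably generated. So all these acts are measurable on $A\times(U,\sigma(\mathcal E'))$ for some countable $\mathcal E'\subseteq\Ob_\beta$. If $\mathcal E'\subseteq\sigma(g)$, they factor through $\id\times g$ by Lemma~\ref{l:factor}. The sets $\mu^{-1}[f,K]$ then lie in $\sigma(g^{(1)})$.
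\end{proof}

\subsection{Pairs and lists}

Assume non-degeneracy. For each player fix a $p$ that witnesses doubt, and an event $B$ of the opponent's actions with $a^0\notin B$ and $a^1\in B$. For types $s,t$ of the opponent, define the type
\[
 \pair st=\mu^{-1}\Big(p\big((a^0,s),(a^1,t)\big)\Big).
\]

\begin{lemma}\label{l:pair}
For each $E\in\Ob_\beta$ there are $E^0,E^1\in\Ob_{\beta+1}$ such that, for all $s$ and $t$,
\[
 \pair st\in E^0\Leftrightarrow s\in E\qquad\text{and}\qquad\pair st\in E^1\Leftrightarrow t\in E.
\]
Moreover, $\pair st\sim_{\beta+1}\pair{s'}{t'}$ if and only if $s\sim_\beta s'$ and $t\sim_\beta t'$.
\end{lemma}
\begin{proof}
Let $\varphi=1_{B\times E}$. The map $D\varphi\circ\mu$ is $\Ob_{\beta+1}$-measurable and sends $\pair st$ to $p(0,1_E(t))$. Let $E^1$ be the preimage of an event that contains $p=p(0,1)$ but not $p(0,0)$. For $E^0$ use $\varphi=1-1_{(A\setminus B)\times E}$, which gives $p(1-1_E(s),1)$, and an event that contains $p$ but not $p(1,1)$.

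This also proves ``only if''. Conversely, if $s\sim_\beta s'$ and $t\sim_\beta t'$, the two pairs have the same image under $h_\beta^{(1)}$, and Lemma~\ref{l:unfold} applies.
\end{proof}

\begin{lemma}\label{l:list}
For each player, let types $t_m^0,t_m^1\in U$ be given for all $m\in\nat$. There are measurable maps $e_m:\Can\to U$, for each player, with
\begin{equation}\label{eq:list}
 e_m(y)=\pair{t_m^{y_m}}{e_{m+1}(y)} ,
\end{equation}
where the two entries belong to the opponent. Any such maps have the following properties.
\begin{enumerate}
\item[(a)] If $t_m^0\neq t_m^1$ for all $m$, then $e_0$ has a measurable left inverse.
\item[(b)] If $t_m^0\sim_\alpha t_m^1$ for all $m\ge n$, then $h_\alpha e_0$ factors through $\pi_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each player the disjoint union of $U$ and $\nat\times\Can$ as a type space. The old types keep their choice functions, transported along the inclusion. The new type $(m,y)$ receives
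\[
 p\big((a^0,t_m^{y_m}),(a^1,(m+1,y))\big).
\]
This assignment is measurable by the definition of doubt. The morphism from this structure to $U$ is the identity on $U$, and its restrictions to the sets $\{m\}\times\Can$ satisfy \eqref{eq:list}.

For (a), take an event that contains $t_m^1$ but not $t_m^0$. Applying Lemma~\ref{l:pair} $m+1$ times gives an event $F_m$ such that $e_0(y)\in F_m$ exactly when $y_m=1$. Then $(1_{F_m})_m$ is a left inverse.

For (b), let $\pi_n(y)=\pi_n(y')$. Then $t_m^{y_m}\sim_\alpha t_m^{y'_m}$ for all $m$. By Lemma~\ref{l:pair} and induction on $\beta\le\alpha$, we get $e_m(y)\sim_\beta e_m(y')$ for all $m$ and both players. The resulting map on the finite space $2^n$ is automatically measurable.
\end{proof}

\subsection{Theorem~\ref{t:gap}}

Let $H(\alpha)$ be the statement that each player has two distinct types in $U$ that are related by $\sim_\alpha$.

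\emph{The depth is at least $\omega$.} There is a structure with one type per player, so $U$ is non-empty. For any type $s$ of the opponent, put
\begin{equation}\label{eq:two}
 t^0=\mu^{-1}\Big(p\big((a^0,s),(a^0,s)\big)\Big),\qquad t^1=\pair ss .
\end{equation}
Their marginals under $(a,t)\mapsto1_B(a)$ differ. So $t^0\not\sim_1t^1$, and $H(0)$ holds.

If one player has distinct types $s\sim_\alpha s'$, then by Lemma~\ref{l:pair} the other has distinct types $\pair ss\sim_{\alpha+1}\pair{s'}{s'}$. Thus $H(\alpha)$ need only be checked for one player, and it implies $H(\alpha+1)$. In particular $H(n)$ holds for all finite $n$.

\emph{If $(*)$ fails, the depth is $\omega_1$.} Take distinct $w_0,w_1$ in a component of $G^k\Can$ that have the same image under every $G^k\pi_n$. We prove $H(\eta)$ for all countable $\eta$ by induction, and only the limit case remains.

Choose an increasing sequence $\alpha_m<\eta$ with supremum $\eta$, and distinct types $t_m^0\sim_{\alpha_m}t_m^1$ for each player. Take $e_0$ from Lemma~\ref{l:list} and put
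\[
 v_b=\mu_k^{-1}\big(G^ke_0(w_b)\big),\qquad b=0,1 .
\]
Since $e_0$ has a measurable left inverse, $G^ke_0$ is injective, and so $v_0\ne v_1$. On the other hand,
\[
 h_{\alpha_n}^{(k)}(v_b)=G^k(h_{\alpha_n}e_0)(w_b)
\]
does not depend on $b$, because $h_{\alpha_n}e_0$ factors through $\pi_n$. By Lemma~\ref{l:unfold}, $v_0\sim_{\alpha_n}v_1$ for all $n$. Hence $v_0\sim_\eta v_1$.

\emph{If $(*)$ holds, the depth is $\omega$.} Suppose that $t\sim_\omega t'$ and $t\ne t'$. The least ordinal at which they are unrelated has the form $\eta+k$, with $\eta\ge\omega$ a countable limit and $k\ge1$. Apply Lemma~\ref{l:unfold}(b) to an event of $\Ob_{\eta+k}$ that separates them. The resulting family $\mathcal E'\subseteq\Ob_\eta$ is generated by countably many events from $\bigcup_{\beta<\eta}\Ob_\beta$. The indicators of these events form a map $g:U\to\Can$ with $g^{(k)}(t)\ne g^{(k)}(t')$.

Each $\pi_ng$ is $\Ob_\beta$-measurable for some $\beta<\eta$. By Lemma~\ref{l:unfold}(a), the map $G^k\pi_n\circ g^{(k)}=(\pi_ng)^{(k)}$ is therefore $\Ob_\eta$-measurable. Its codomain is separated and $t\sim_\eta t'$, so it agrees on $t$ and $t'$. As this holds for all $n$, it contradicts $(*)$.

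\emph{Parts (a) and (b).} If two choice functions on $\Can$ have the same finite marginals, their images under $y\mapsto(a^0,y)$ violate $(*)$ for $k=1$. This proves (a).

For (b), let $K$ be a menu on $A\times(U,\Ob_\omega)$. By Lemma~\ref{l:factor} its acts factor through a map $\chi:A\times U\to\Can$, each coordinate of which is measurable on some $A\times(U,\Ob_n)$. All the maps $D\pi_n\circ D\chi\circ\mu$ are $\Ob_\omega$-measurable. Since $\gamma_D$ is an embedding, so is $D\chi\circ\mu$, and hence $\mu^{-1}[f,K]\in\Ob_\omega$. Thus $\Ob_{\omega+1}=\Ob_\omega$, and by induction $\Ob_{\omega_1}=\Ob_\omega$. \qed

\section{Remaining proofs}

\subsection{Theorem~\ref{t:finite}}

An inverse sequence $(X_n)$ has a comparison map $D(\varprojlim X_n)\to\varprojlim DX_n$. We say that $D$ \emph{preserves} the sequence if this map is an isomorphism. Call $(X_n)$ a \emph{retract} of $(Y_n)$ if there are measurable maps $s_n:X_n\to Y_n$ and $r_n:Y_n\to X_n$ that commute with the linking maps and satisfy $r_ns_n=\id$. The comparison map of $(X_n)$ is then a retract of that of $(Y_n)$. So it is onto, or an isomorphism, whenever the latter is.

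\emph{Necessity.} We have $\ell=\tau\circ G\ell\circ\mu$, and the components of $\tau$ are the comparison maps of the sequences $(A\times L_n)$. If $\ell$ is onto or an isomorphism, then so is $\tau$. Since $(L_{n+1})$ is a retract of $(A\times L_{n+1})$, it remains to show that $(2^n)$ is a retract of $(L_{n+1})$.

Use Lemma~\ref{l:list} with $t_m^b=t^b$ from \eqref{eq:two}. By Lemma~\ref{l:pair} and induction on $n$, we have $e_m(y)\sim_{n+1}e_m(y')$ exactly when $y$ and $y'$ agree at $m,\dots,m+n-1$. Also $\sigma(\ell_n)=\Ob_n$ by Lemma~\ref{l:unfold}, and $L_n$ is separated. Hence $\ell_{n+1}e_0=s_n\pi_n$ for injective maps $s_n:2^n\to L_{n+1}$, which commute with the linking maps.

Choose events $E_m\subseteq L_{m+2}$ such that $s_{m+1}(y)\in E_m$ exactly when $y_m=1$. Let $r_n(x)$ record, for each $m<n$, whether the projection of $x$ to $L_{m+2}$ lies in $E_m$. This is the required retraction.

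\emph{Sufficiency.} The space $D\Can\simeq\varprojlim D2^n$ is standard Borel. A non-empty standard Borel space $X$ is a retract of $\Can$. So $DX$ is a retract of $D\Can$, and is isomorphic to the Borel set of fixed points of a measurable map. Hence all the $L_n$ are standard Borel, and they are non-empty by doubt. The map $G1\to1$ has a section, so all linking maps of $(A\times L_n)$ have measurable sections. It now suffices to show that $D$ preserves every sequence $(X_n,\xi_n)$ of non-empty standard Borel spaces whose linking maps have measurable sections $\iota_n$.

For countably infinite $I$, the hypothesis identifies $D(2^I)$ with the limit of the spaces $D(2^F)$ over finite $F\subseteq I$. Apply this to $I=\nat\times\nat$ and to $I=\{0,\dots,n\}\times\nat$. It follows that $D$ preserves the sequence $(\Can^{n+1})$.

Regard each $X_n$ as a Borel subset of $\Can$, and let $s_n(x)\in\Can^{n+1}$ list the projections of $x$ to $X_0,\dots,X_n$. Let $r_0$ be a measurable retraction of $\Can$ onto $X_0$. For $y\in\Can^{n+1}$ and $z\in\Can$ put
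\[
 r_{n+1}(y,z)=\begin{cases} z&\text{if }z\in X_{n+1}\text{ and }\xi_n(z)=r_n(y),\\ \iota_n(r_n(y))&\text{otherwise.}\end{cases}
\]
These maps exhibit $(X_n)$ as a retract of $(\Can^{n+1})$. So $\tau$ is an isomorphism and $L$ is terminal. As a morphism between terminal structures, $\ell$ is an isomorphism. \qed

\subsection{Corollary~\ref{c:criteria}}\label{a:criteria}

All the theories in question contain expected utility and so admit doubt. Let $x\in\Can$ be the zero sequence.

\emph{Finite $Z$.} Let $d$ be the least positive difference of two utilities, and let $R$ be the largest. Put $r_0=R/(R+d)$ and choose $r_1\in(r_0,1)$. Let $P_b=r_b\delta_x+(1-r_b)Q$, where $Q$ is the fair coin measure, and let $c_b$ be the expected utility choice function of $P_b$.

Let $v=uf-ug$, where the acts $f$ and $g$ depend on finitely many coordinates. If $v(x)=0$, both integrals $\int v\,dP_b$ have the sign of $\int v\,dQ$. If $v(x)>0$, then $v$ is positive on a set of positive $Q$-measure, and so
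\[
 \int v\,dP_b>r_bd-(1-r_b)R\ge0 .
\]
The case $v(x)<0$ is symmetric. Thus $c_0$ and $c_1$ have the same finite marginals. But there are Borel acts for which $v=d$ at $x$ and $v=-R$ elsewhere. These are tied under $P_0$ and not under $P_1$. So $c_0\ne c_1$, and Theorem~\ref{t:gap}(a) applies.

\emph{Part (a).} For expected utility and for maxmin,
\begin{equation}\label{eq:ce}
 \inf_{P\in\mathcal P}\int f\,dP=\sup\{r\in\mathbb Q\cap[0,1]\mid f\in C(\{f,r\})\}.
\end{equation}
So for expected utility, $DX$ is naturally isomorphic to the usual space of probabilities on $X$. By Kolmogorov's extension theorem $\gamma_D$ is an isomorphism, and Theorems~\ref{t:gap}(b) and~\ref{t:finite} apply.

\emph{Part (b).} Put $I(f)=\sup_{P\in\mathcal P}\int f\,dP$. We first show that on a finite space $S$, each $I(f)$ is a well-defined measurable function of $C$. For maxmin, apply \eqref{eq:ce} to $1-f$.

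For regret, let $M=\{1_{\{s\}}\mid s\in S\}$. In a menu that contains $M$, the regret of $g$ is $I(1-g)$. So $\mathcal P=\{\delta_s\}$ holds exactly when $1_{\{s\}}$ is chosen from $M\cup\{1-1/m\}$ for all $m\ge1$, and in that case $I(f)=f(s)$. In all other cases every act in $M$ has positive regret. Then, for rational $r\in[0,1]$, we have $I(f)\le r$ exactly when $1-f/m$ is chosen from $M\cup\{1-f/m,\,1-r/m\}$ for all large $m$.

Now work on $\Can$. Uniform countable additivity makes $I$ continuous under pointwise convergence of sequences of acts. Consider the acts $f$ for which $I(f)$ is a well-defined $\sigma(\gamma_D)$-measurable function of $C$. They include those that depend on finitely many coordinates, and they are closed under pointwise limits. So they include all acts. Each event $[f,K]$ is defined by countably many inequalities between values of $I$. Hence $\gamma_D$ is an embedding and the depth is $\omega$.

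The full simplices on the spaces $2^n$ define a point of $\varprojlim D2^n$. A preimage of this point would have $I(1_E)=1$ for all non-empty clopen $E$. This contradicts continuity along a disjoint sequence of such sets. By Theorem~\ref{t:finite}, $\ell$ is not onto.

\emph{Part (c).} Compare the set of all probabilities on $\Can$ with the set of those that vanish on $\{x\}$. Both have the full simplex as their marginal on each $2^n$. Under either criterion, the first chooses both acts from $\{1_{\{x\}},1-1_{\{x\}}\}$, while the second chooses only $1-1_{\{x\}}$. Apply Theorem~\ref{t:gap}(a). \qed

\subsection{Theorem~\ref{t:bayes}}

Let $\prec$ range over the standard Borel space of linear orders on $\nat$ in which $0$ is least and $1$ is greatest. For $m\ne0$, let $m[n]$ be the $\prec$-largest $l\le n$ with $l\prec m$. Each player has types $(\prec,m,b)$ with $b\in2$, and types $(\prec,m,n,y)$ with $m\ne0$, $n\in\nat$ and $y\in\Can$. With $P_b$ and $c_b$ as in Appendix~\ref{a:criteria}, their beliefs are as follows.
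\begin{itemize}
\item The type $(\prec,0,b)$ is sure of $(a^b,(\prec,0,0))$.
\item For $m\ne0$, the type $(\prec,m,b)$ believes in $(a^0,(\prec,m,0,y))$, with $y$ drawn from $P_b$.
\item The type $(\prec,m,n,y)$ gives probability $1/2$ to $(a^0,(\prec,m[n],y_n))$ and probability $1/2$ to $(a^1,(\prec,m,n+1,y))$.
\end{itemize}
These are probability kernels by Fubini's theorem.

Fix $\prec$ and let $v_m^b\in U$ be the image of $(\prec,m,b)$. For $m\ne0$, the images $e_n(y)$ of the types $(\prec,m,n,y)$ satisfy \eqref{eq:list}, with $t_n^b=v_{m[n]}^b$ and with $p$ given by equal weights. Moreover, $\mu(v_m^b)$ is the marginal of $c_b$ under $y\mapsto(a^0,e_0(y))$. Clearly $v_0^0\ne v_0^1$. If $\prec$ is a well-order, then Lemma~\ref{l:list}(a) and induction along $\prec$ give $v_m^0\ne v_m^1$ for all $m$.

Let $\operatorname{rk}(m)$ be the order type of the predecessors of $m$ if they are well-ordered, and $\infty$ otherwise. We claim that $\operatorname{rk}(m)\ge\alpha$ implies $v_m^0\sim_\alpha v_m^1$. We use induction on $\alpha$, where only the successor step needs proof. If $\operatorname{rk}(m)\ge\alpha+1$, some $l\prec m$ has rank at least $\alpha$. So does $m[n]$ for all $n\ge l$. By Lemma~\ref{l:list}(b), $h_\alpha e_0$ factors through $\pi_l$. Since $c_0$ and $c_1$ have the same finite marginals, $h_\alpha^{(1)}(v_m^0)=h_\alpha^{(1)}(v_m^1)$. This proves the claim.

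Well-orders with $\operatorname{rk}(1)\ge\alpha$ now show that $\sim_\alpha$ differs from $\sim_{\omega_1}$. Furthermore, $(\prec,1,0)\sim_{\omega_1}(\prec,1,1)$ holds exactly when $\prec$ is not a well-order. The well-orders do not form a Borel set \cite[Section~27]{Kec}, and adding endpoints does not change this. Hence $\sim_{\omega_1}$ is not Borel. \qed

\subsection{Proposition~\ref{p:between}}

\emph{The theory.} Let $V$ be the set of acts on $\Can$ with uncountable range. It has the cardinality of $\Can$, so we identify it with $\Can$ by a bijection. Let $V_1,V_2,\dots$ list the clopen sets and one Bernstein set, and give $V$ the $\sigma$-algebra they generate. Neither a Bernstein set nor its complement contains an uncountable analytic set. Hence every measurable map from a Borel subset of $\Can$ to $V$ has countable range.

Let $c\in\Gamma\Can$ reject $f$ from $K$ exactly when, for some $n$, $f\in V_n$ and $K$ contains the constant $1/n$. Let $d_x$ choose the acts that are best at the state $x$. The theory $DX$ consists of the functions $d_x$ (the \emph{first kind}) and the functions $\Gamma e(c)$ for measurable $e:\Can\to X$ (the \emph{second kind}). The menu $\{0,1\}$ tells the kinds apart, and the menu $\{1_E,1/2\}$ reveals whether $d_x$ has $x\in E$.

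For $C=\Gamma e(c)$ and an act $f$, put $\rho_f(C)=fe$ if $fe\in V$, and $\rho_f(C)=\bot$ otherwise. This is well defined and measurable, because $C$ rejects $f$ from $\{f,1/n\}$ exactly when $fe\in V_n$. Countably many acts can be \emph{coded} by a single act $f$, using a Borel isomorphism $Z^{\nat}\simeq Z$. Then $\rho_f(C)$ determines $\rho_g(C)$ for each coded act $g$, and it determines the choice from each menu of coded acts.

Starting from $t\in U$, pass to $t'$ for as long as $\mu(t)=d_{(a,t')}$. Let $w(t)$ be the finite or infinite sequence of actions met on the way. If it is finite, let $z(t)$ be the choice function of the second kind at which the process stops. These maps are measurable, and $w$ is $\Ob_\omega$-measurable.

\emph{Claim.} If $e:\Can\to A\times U$ is measurable and $(\id\times w)e$ has countable range, then $\Gamma e(c)$ rejects nothing.

Consider the events of $U$ whose membership depends only on $w$ and $\rho_fz$, for some act $f$ for each player. By coding they form a $\sigma$-algebra $\mathcal G$. If $K$ is a menu on $A\times(U,\mathcal G)$, then $\mu^{-1}[g,K]\in\mathcal G$. Indeed, for the first kind the choice is determined by the values of the acts at $(a,t')$, and for the second kind it is determined by $\rho_f$ for a code $f$ of $K$. So $\mathcal G$ contains every $\Ob_\alpha$, and hence all events. Each act on $A\times U$ is therefore a function of the action, of $w$ and of some $\rho_fz$. All three have countable range along $e$, which proves the claim.

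\emph{Upper bound.} Put $\eta=\omega+\omega$. We show by induction that $\sim_\eta$ implies $\sim_\alpha$ for all $\alpha$. Assume this for $\alpha$, and let $s\sim_\eta t$. The two types are of the same kind. If it is the first, their successors have the same action and are related by $\sim_\eta$, so $h_\alpha^{(1)}(s)=h_\alpha^{(1)}(t)$.

Otherwise let $\mu(s)=\Gamma e(c)$ and $\mu(t)=\Gamma e'(c)$. These have the same $\rho_f$ whenever $f$ is an act on $A\times(U,\Ob_\beta)$ with $\beta<\eta$. Let the act $f_0$ be a Borel code of $\id\times w$. If $\rho_{f_0}=\bot$, then $s=t$ by the claim. If not, code $f_0$ together with $1_E$, for any event $E$ of $A\times(U,\Ob_\beta)$ with $\beta<\eta$. This gives $1_Ee=1_Ee'$. So for every $y$, the points $e(y)$ and $e'(y)$ have the same action and types related by $\sim_\eta$. Again $h_\alpha^{(1)}(s)=h_\alpha^{(1)}(t)$. In all cases $s\sim_{\alpha+1}t$, by Lemma~\ref{l:unfold}.

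\emph{Lower bound.} Give each player the type space $\Can$, with $\theta(y)=d_{(y_0,(y_1,y_2,\dots))}$. The morphism $e$ from this structure to $U$ satisfies $we=\id$, and $h_ne$ factors through $\pi_n$. So the marginal of $c$ under $y\mapsto(0,e(y))$ rejects some act, but it rejects none at any finite order. Together with the choice function that rejects nothing, it gives distinct types related by $\sim_\omega$. Applying $t\mapsto\mu^{-1}(d_{(0,t)})$ to both of them $n$ times gives distinct types related by $\sim_{\omega+n}$. The depth is thus exactly $\omega+\omega$. \qed

\end{document}
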